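\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\e}{\varepsilon}

\title[Expansions of Dotsenko-Fateev integrals]{A short proof of the expansions of Dotsenko-Fateev integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lenells and Viklund expanded a Dotsenko-Fateev integral to all orders in four limits in which branch points pinch the contour. We give a short proof of all four expansions. The contour is cut at circles which separate the scales, the terms created by the cuts cancel in pairs, and each piece is evaluated with the binomial series. The proof also shows that the expansions converge, allows complex exponents, and corrects a misprint in one coefficient.
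\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The subject of this paper is the integral
\begin{equation}\label{Fdef}
F(w_1,w_2)=\int_A^{(0+,1+,0-,1-)} v^a(v-w_1)^b(v-w_2)^c(1-v)^d\,dv,
\end{equation}
where $w_1,w_2\in\C\setminus[0,\infty)$. The Pochhammer contour is made of four loops based at $A\in(0,1)$. They go around $0,1,0,1$ in turn, the first two counterclockwise and the last two clockwise. Each loop follows the real axis, turns along a small circle which leaves $w_1$ and $w_2$ outside, and comes back. The powers start from their principal values and vary continuously.

Integrals of this kind are named after Dotsenko and Fateev \cite{DF}, who used them to represent correlation functions in Conformal Field Theory. Up to an explicit factor, $F$ is Appell's function $F_1$ in the variables $1/w_1$ and $1/w_2$, and its connection formulas have a long history. Erd\'elyi \cite{E} studied the solutions of Appell's system through contour integrals. Olsson \cite{O} continued $F_1$ by applying the connection formulas of ${}_2F_1$ to the inner sums of a double series; see \cite{ABFP} for an account. Bezrodnykh \cite{B} gave continuation formulas in any number of variables. We also refer to Mimachi \cite{M}.

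When $w_1$ or $w_2$ tends to $0$ or $1$, the contour in \eqref{Fdef} is pinched. Motivated by multiple Schramm-Loewner evolution, Lenells and Viklund \cite[Theorems 2.1--2.4]{LV} found the expansion of $F$ in four such limits. For each limit they prove a separate identity between Pochhammer integrals. This is done by moving the points onto the branch cut, dividing the contours into arcs, comparing the phases on the arcs, and continuing the result analytically.

Here we prove these four theorems without such identities. The only outside results we need are Cauchy's theorem and other basic facts on analytic functions, Euler's beta integral, and the reflection formula for $\Gamma$. The applications in \cite[Sections 5--7]{LV} are not revisited.

\subsection{Brief description of the proof}
Up to a constant, the Pochhammer contour is the segment $[0,1]$ with its ends replaced by two small weighted circles $S$ and $T$. The same recipe defines an integral $\int_\gamma^{\gamma'}$ between two circles which may enclose several branch points, see \eqref{def}. A circle has opposite weights as an upper and as a lower limit, so
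\begin{equation}\label{idea}
\int_S^T=\int_S^\gamma+\int_\gamma^T .
\end{equation}
To treat the limit $w_1\to0$, for example, let $\gamma$ be a circle about $0$ which separates $w_1$ from $w_2$ and $1$. In the first piece we expand $(v-w_2)^c(1-v)^d$ in powers of $v$. In the second we expand $(v-w_1)^b$ in powers of $w_1/v$. Both series converge uniformly on the relevant paths, and integrating them gives the two series in the theorem. If two points move, we insert two circles.

The ingredients are not new. Weighted circles give the standard regularization of an interval as a twisted cycle \cite{AK}. The closest work is that of Goto \cite[Section 6]{G}, who lets a circle enclose several branch points and integrates binomial series termwise to obtain the series solutions of Lauricella's system. His cycles are built one at a time, each in its own coordinate. Splitting an integral at an intermediate scale is the idea behind the expansion by regions of Beneke and Smirnov \cite{BS}, which Jantzen \cite{J} justifies by isolating overlap terms and checking that they vanish. What we add is the choice of cycles which share their circles and lie along the original segment. The connection formula then reduces to the cancellation \eqref{idea}, with no linear relations to solve, no overlap terms, and no divergent integrals.

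\subsection{Organization of the paper}
Section \ref{mainsec} contains the statements. Section \ref{circlesec} introduces the integral between two circles and evaluates it when there are only two branch points. The four theorems are deduced in Section \ref{proofsec}.

\section{Four expansion theorems}\label{mainsec}

\subsection{Notation}
From now on,
$$a,b,c,d\in\C,\qquad a,d\notin\Z,\qquad w_1,w_2\in\C\setminus[0,\infty).$$
Powers are principal, with arguments in $(-\pi,\pi]$, except when they are continued along a loop. As in \cite{LV}, the analogues of \eqref{Fdef} with fewer factors are denoted by
\begin{align*}
G(a,c,d;w)&=\int_A^{(0+,1+,0-,1-)}v^a(v-w)^c(1-v)^d\,dv,\\
H(a,d)&=\int_A^{(0+,1+,0-,1-)}v^a(1-v)^d\,dv.
\end{align*}
For $s\in\C$ we put
$$\e_s=e^{2\pi is}-1,\qquad \binom sk=\frac{s(s-1)\cdots(s-k+1)}{k!},\qquad
\rho_s(w)=\begin{cases}e^{-\pi is},&\im w\ge0,\\ e^{\pi is},&\im w<0.\end{cases}$$
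Then $\e_{s+1}=\e_s$, and
\begin{equation}\label{rho}
(-w)^s=\rho_s(w)\,w^s,\qquad w\in\C\setminus[0,\infty).
\end{equation}

\subsection{Expansion theorems}
Each of the ten series below converges absolutely in the stated region.

\begin{thm}[Expansion as $w_2\to1$]\label{th1}
If $c+d\notin\Z$ and $|w_2-1|<\min\{1,|w_1-1|\}$, then
$$F(w_1,w_2)=\rho_c(w_2)\sum_{k=0}^\infty\Big\{A^{(1)}_k(w_2-1)^k+A^{(2)}_k(w_2-1)^{c+d+1+k}\Big\},$$
where
\begin{align*}
A^{(1)}_k&=\frac{\e_d}{\e_{c+d}}\binom ck G(a,b,c+d-k;w_1),\\
A^{(2)}_k&=-\frac{\e_ae^{\pi id}}{\e_{c+d}}H(c,d+k)\sum_{l=0}^k\binom a{k-l}\binom bl(1-w_1)^{b-l}.
\end{align*}
\end{thm}

\begin{thm}[Expansion as $w_1\to0$]\label{th2}
If $a+b\notin\Z$ and $|w_1|<\min\{1,|w_2|\}$, then
$$F(w_1,w_2)=\sum_{k=0}^\infty\Big\{B^{(1)}_kw_1^k+\rho_{a+b}(w_1)B^{(2)}_kw_1^{a+b+1+k}\Big\},$$
where
\begin{align*}
B^{(1)}_k&=\frac{\e_a}{\e_{a+b}}(-1)^k\binom bk G(a+b-k,c,d;w_2),\\
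B^{(2)}_k&=\frac{\e_de^{\pi ia}}{\e_{a+b}}H(a+k,b)\sum_{l=0}^k(-1)^l\binom c{k-l}\binom dl(-w_2)^{c-k+l}.
\end{align*}
\end{thm}

\begin{thm}[Expansion as $w_1\to0$ and $w_2\to0$]\label{th3}
If $a+b,\,a+b+c\notin\Z$ and $|w_1|<|w_2|<1$, then
\begin{align*}
F(w_1,w_2)=\sum_{k,l=0}^\infty\Big\{&C^{(1)}_{kl}w_1^kw_2^l+C^{(2)}_{kl}\rho_{a+b+c}(w_2)\,w_2^{a+b+c+1+l}\Big(\frac{w_1}{w_2}\Big)^k\\
&+C^{(3)}_{kl}\rho_{a+b}(w_1)\rho_c(w_2)\,w_1^{a+b+1+l}w_2^c\Big(\frac{w_1}{w_2}\Big)^k\Big\},
\end{align*}
where
\begin{align*}
C^{(1)}_{kl}&=\frac{\e_a}{\e_{a+b+c}}(-1)^{k+l}\binom bk\binom cl H(a+b+c-k-l,d),\\
C^{(2)}_{kl}&=\frac{\e_a\e_de^{\pi i(a+b)}}{\e_{a+b}\e_{a+b+c}}(-1)^{k+l}\binom bk\binom dl H(a+b-k+l,c),\\
C^{(3)}_{kl}&=\frac{\e_de^{\pi ia}}{\e_{a+b}}(-1)^{k+l}\binom ck\binom dl H(a+k+l,b).
\end{align*}
\end{thm}

\begin{thm}[Expansion as $w_1\to0$ and $w_2\to1$]\label{th4}
If $a+b,\,c+d\notin\Z$ and $|w_1|+|w_2-1|<1$, then
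\begin{align*}
F(w_1,w_2)=\rho_c(w_2)\sum_{k,l=0}^\infty\Big\{&D^{(1)}_{kl}w_1^k(w_2-1)^l+D^{(2)}_{kl}w_1^k(w_2-1)^{c+d+1+l}\\
&+\rho_{a+b}(w_1)D^{(3)}_{kl}w_1^{a+b+1+k}(w_2-1)^l\Big\},
\end{align*}
where
\begin{align*}
D^{(1)}_{kl}&=\frac{\e_a\e_d}{\e_{a+b}\e_{c+d}}(-1)^k\binom bk\binom cl H(a+b-k,c+d-l),\\
D^{(2)}_{kl}&=-\frac{\e_ae^{\pi id}}{\e_{c+d}}(-1)^k\binom bk\binom{a+b-k}l H(c,d+l),\\
D^{(3)}_{kl}&=\frac{\e_de^{\pi ia}}{\e_{a+b}}(-1)^k\binom cl\binom{c+d-l}k H(a+k,b).
\end{align*}
\end{thm}

\begin{remark}[Asymptotic form]
In \cite{LV} these formulas are stated as asymptotic expansions, for real non-integer exponents. That form follows from ours. Each series is a prefactor times a convergent power series in one or two small variables $x,y$, with coefficients which do not depend on these variables. Keeping only the terms with $k<K$ and $l<L$ therefore leaves an error of $O(|x|^K+|y|^L)$ times the prefactor, uniformly in $\arg x$ and $\arg y$.

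In Theorem \ref{th3} the pairs $(x,y)$ are $(w_1,w_2)$, $(w_1/w_2,w_2)$, and $(w_1/w_2,w_1)$. By Abel's lemma the three power series converge in the whole unit bidisc, so the error bound is uniform for $|w_1/w_2|\le1-\delta$. In that range, keeping all $k$ and all $l<L$ leaves an error of $O(|w_2|^L)$ times the prefactor.
\end{remark}

\begin{remark}[A misprint]
We have absorbed the factor $1/(k!\,l!)$ of \cite{LV} into $C^{(j)}_{kl}$ and $D^{(j)}_{kl}$. Since $k!\binom sk=\Gamma(s+1)/\Gamma(s+1-k)$, our coefficients then agree with those of \cite{LV}, with one exception. Our $D^{(3)}_{kl}$ contains
$$k!\,l!\,(-1)^k\binom cl\binom{c+d-l}k=\frac{\Gamma(c+1)\,\Gamma(-c-d+k+l)}{\Gamma(c+1-l)\,\Gamma(-c-d+l)},$$
whereas the arXiv version of \cite{LV} has $\Gamma(-c-d+k-l)$ in the numerator. The plus sign is forced by Theorem 2.2 of \cite{LV} itself. There $B_0^{(2)}$ is a constant multiple of $(-w_2)^c$, so that $D^{(3)}_{01}/D^{(3)}_{00}=c$. The minus sign would give $c/((c+d)(c+d+1))$.
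\end{remark}

\section{Integrals between two circles}\label{circlesec}

\subsection{Definition and basic properties}
We use the counterclockwise circles
$$S_r:\ v=re^{i\theta},\qquad\qquad T_t:\ v=1-te^{i\theta},\qquad\qquad 0\le\theta\le2\pi,$$
whose base points are $r$ and $1-t$. Let $\gamma,\gamma'$ be two such circles, with base points $x,x'$. We call $\gamma\cup[x,x']\cup\gamma'$ the \emph{path} from $\gamma$ to $\gamma'$.

Let $f$ be a product of powers of linear functions of $v$, whose zeros we call branch points. Assume that the path avoids these points and that the principal values of the powers are analytic along $[x,x']$. We use these values on $[x,x']$ and continue them along each circle from its base point. One turn along $\gamma$ multiplies $f$ by $e^{2\pi i\sigma}$, where $\sigma$ is the sum of the exponents at the branch points inside $\gamma$. Define $\sigma'$ likewise for $\gamma'$. If $\sigma,\sigma'\notin\Z$, we set
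\begin{equation}\label{def}
\int_\gamma^{\gamma'}f\,dv=\frac1{\e_\sigma}\oint_\gamma f\,dv+\int_x^{x'}f\,dv-\frac1{\e_{\sigma'}}\oint_{\gamma'}f\,dv .
\end{equation}

\begin{lemma}\label{basic}
The integral \eqref{def} has the following properties.
\begin{enumerate}
\item[(a)] $\int_\gamma^{\gamma''}f\,dv=\int_\gamma^{\gamma'}f\,dv+\int_{\gamma'}^{\gamma''}f\,dv$ whenever the right side is defined.

\item[(b)] It is unchanged if the radius of a circle is varied without meeting a branch point.

\item[(c)] Suppose that $f=f_0\sum_ng_n$ on $[x,x']$, where $x\ne x'$, $f_0$ is a product of powers as above, and each $g_n$ is a constant times a product of integer powers of $v$ and $1-v$. If $\sum_n|g_n|$ converges uniformly near the path, then
$$\int_\gamma^{\gamma'}f\,dv=\sum_n\int_\gamma^{\gamma'}f_0\,g_n\,dv,$$
and this series converges absolutely.

\item[(d)] Let $r,t<1$. Suppose that $f$ has exponents $p,q\notin\Z$ at $0,1$, and no other branch point on $[0,1]$ or in the closed discs bounded by $S_r$ and $T_t$. Then
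\begin{equation}\label{poch}
\int_A^{(0+,1+,0-,1-)}f\,dv=-\e_p\e_q\int_{S_r}^{T_t}f\,dv .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The two integrals around $\gamma'$ cancel.

(b) Let $\gamma,\gamma'$ be concentric with no branch point between them. Cauchy's theorem in the annulus slit along $[x,x']$ gives
$$\oint_{\gamma'}f\,dv-\oint_\gamma f\,dv=\e_\sigma\int_x^{x'}f\,dv.$$
This says that $\int_\gamma^{\gamma'}f\,dv=0$. Now use (a).

(c) The identity $f=f_0\sum_ng_n$ persists along both circles. The $g_n$ are single-valued, so the weights in \eqref{def} are the same for $f$ and for every $f_0g_n$. The three integrals in \eqref{def} are over compact curves and can be taken termwise.

(d) By (b) we may take $r$ and $t$ small. The integrals of $f$ along the counterclockwise loops from $A$ around $0$ and $1$ are
$$X=\oint_{S_r}f\,dv+\e_p\int_r^Af\,dv,\qquad Y=\oint_{T_t}f\,dv+\e_q\int_{1-t}^Af\,dv.$$
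The four loops of the Pochhammer contour contribute $X$, $e^{2\pi ip}Y$, $-e^{2\pi iq}X$, and $-Y$. Their sum is $-\e_p\e_q(X/\e_p-Y/\e_q)$, which is the right side of \eqref{poch}.
\end{proof}

\subsection{The case of two branch points}
We use Euler's formulas \cite[\S\S5.5, 5.12]{DLMF}
$$\int_0^1v^{\alpha-1}(1-v)^{\beta-1}dv=\int_0^\infty\frac{v^{\alpha-1}\,dv}{(1+v)^{\alpha+\beta}}=\frac{\Gamma(\alpha)\Gamma(\beta)}{\Gamma(\alpha+\beta)},\qquad \re\alpha,\ \re\beta>0,$$
and $\Gamma(s)\Gamma(1-s)=\pi/\sin\pi s$. Letting $r,t\to0$ in \eqref{poch} gives Pochhammer's formula
\begin{equation}\label{H}
H(p,q)=-\e_p\e_q\,\frac{\Gamma(p+1)\Gamma(q+1)}{\Gamma(p+q+2)}
\end{equation}
for $\re p,\re q>-1$. It extends to all $p,q$ by analyticity. In particular $H(p,q)=H(q,p)$.

\begin{lemma}\label{beta}
Let $p,\,p+q\notin\Z$ and $n\in\Z$. If $w\notin[0,\infty)$ and $r<|w|<R$, then
\begin{equation}\label{left}
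\int_{S_r}^{S_R}v^{p+n}(v-w)^q\,dv=-\frac{e^{\pi ip}\rho_{p+q}(w)}{\e_p\e_{p+q}}\,H(p+n,q)\,w^{p+q+1+n}.
\end{equation}
If $w\notin(-\infty,1]$ and $r<|w-1|<R$, then
\begin{equation}\label{right}
\int_{T_R}^{T_r}(v-1)^n(1-v)^p(w-v)^q\,dv=\frac{e^{\pi ip}}{\e_p\e_{p+q}}\,H(q,p+n)\,(w-1)^{p+q+1+n}.
\end{equation}
\end{lemma}

\begin{proof}
We claim that for $z\notin(-\infty,0]$ and $r<|z|<R$,
\begin{equation}\label{model}
\int_{S_r}^{S_R}v^p(v+z)^q\,dv=\frac{e^{\pi ip}}{\e_p\e_{p+q}}\,H(p,q)\,z^{p+q+1}.
\end{equation}
Both sides are analytic in $(p,q)$ on the connected set where $p,p+q\notin\Z$. We may thus assume that $\re p>-1$, $\re(p+q)<-1$, and $q\notin\Z$. By Lemma \ref{basic}(b) we can let $r\to0$ and $R\to\infty$. The integrals around the circles are $O(r^{\re p+1})$ and $O(R^{\re(p+q)+1})$, so the left side of \eqref{model} equals
$$\int_0^\infty v^p(v+z)^q\,dv=z^{p+q+1}\,\frac{\Gamma(p+1)\Gamma(-p-q-1)}{\Gamma(-q)}.$$
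This holds by scaling if $z>0$, and then for all $z\notin(-\infty,0]$ by analyticity. The reflection formula gives
$$\frac{\Gamma(-p-q-1)}{\Gamma(-q)}=-\frac{\sin\pi q}{\sin\pi(p+q)}\,\frac{\Gamma(q+1)}{\Gamma(p+q+2)}=-\frac{e^{\pi ip}\e_q}{\e_{p+q}}\,\frac{\Gamma(q+1)}{\Gamma(p+q+2)},$$
and \eqref{model} follows from \eqref{H}.

Now replace $p$ by $p+n$ in \eqref{model}. Taking $z=-w$ and using \eqref{rho} gives \eqref{left}. The substitution $v\mapsto1-v$ turns the left side of \eqref{right} into $(-1)^n\int_{S_r}^{S_R}v^{p+n}(v+w-1)^q\,dv$, so taking $z=w-1$ gives \eqref{right}.
\end{proof}

\section{Proofs of the theorems}\label{proofsec}
Let $f$ be the integrand in \eqref{Fdef}. Put $S=S_\eta$ and $T=T_\eta$, where $\eta>0$ is taken sufficiently small once the other circles have been chosen. By \eqref{poch},
\begin{equation}\label{start}
F(w_1,w_2)=-\e_a\e_d\int_S^Tf\,dv .
\end{equation}
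In each sector we split this integral by Lemma \ref{basic}(a) and expand $f$ on each piece. The expansions are written for real $v\in(0,1)$, with principal values. They are products of Taylor series at $0$ or $1$ and of series of the form
$$(u+z)^s=\sum_{k\ge0}\binom sk z^ku^{s-k},\qquad u>|z|,$$
with $u=v$ or $u=1-v$. Lemma \ref{basic}(c) justifies termwise integration and gives absolute convergence.

If $|w_2-1|<1$, then $w_2$ is not real, and \eqref{rho} shows that
\begin{equation}\label{flip}
(v-w_2)^c=\rho_c(w_2)(w_2-v)^c,\qquad 0<v<1.
\end{equation}

\subsection{The sector $w_2\to1$}
\begin{proof}[Proof of Theorem \ref{th1}]
Choose $t$ with $|w_2-1|<t<\min\{1,|w_1-1|\}$. The circle $T_t$ encloses the branch points $1$ and $w_2$ only, and $c+d\notin\Z$. We may therefore write $\int_S^T=\int_S^{T_t}+\int_{T_t}^T$ in \eqref{start}.

On the first path $|1-v|\ge t$, and by \eqref{flip}
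$$f=\rho_c(w_2)\sum_{k}\binom ck(w_2-1)^k\;v^a(v-w_1)^b(1-v)^{c+d-k}.$$
By \eqref{poch}, the integral of $v^a(v-w_1)^b(1-v)^{c+d-k}$ is $-G(a,b,c+d-k;w_1)/(\e_a\e_{c+d})$. After multiplication by $-\e_a\e_d$, this is the series with coefficients $A^{(1)}_k$.

On the second path $|1-v|\le t$, and the Taylor series of $v^a(v-w_1)^b$ at $1$ gives
$$f=\rho_c(w_2)(1-v)^d(w_2-v)^c\sum_k(v-1)^k\sum_{l=0}^k\binom a{k-l}\binom bl(1-w_1)^{b-l}.$$
Formula \eqref{right} with $(p,q,n,w)=(d,c,k,w_2)$ yields the series with coefficients $A^{(2)}_k$.
\end{proof}

\subsection{The sector $w_1\to0$}
\begin{proof}[Proof of Theorem \ref{th2}]
Choose $r$ with $|w_1|<r<\min\{1,|w_2|\}$. Since $a+b\notin\Z$, we may write $\int_S^T=\int_S^{S_r}+\int_{S_r}^T$.

On the first path $|v|\le r$, and
$$f=v^a(v-w_1)^b\sum_kv^k\sum_{l=0}^k(-1)^l\binom c{k-l}\binom dl(-w_2)^{c-k+l}.$$
Formula \eqref{left} with $(p,q,n,w)=(a,b,k,w_1)$ yields the series with coefficients $B^{(2)}_k$.

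On the second path $|v|\ge r$, and
$$f=\sum_k\binom bk(-w_1)^k\;v^{a+b-k}(v-w_2)^c(1-v)^d.$$
Formula \eqref{poch} with $(p,q)=(a+b-k,d)$ yields the series with coefficients $B^{(1)}_k$.
\end{proof}

\subsection{The sector $w_1\to0$ and $w_2\to0$}
\begin{proof}[Proof of Theorem \ref{th3}]
Choose $r,R$ with $|w_1|<r<|w_2|<R<1$. Since $a+b,\,a+b+c\notin\Z$, we may write $\int_S^T=\int_S^{S_r}+\int_{S_r}^{S_R}+\int_{S_R}^T$. On the three paths we have $|v|\le r$, $r\le|v|\le R$, and $|v|\ge R$, respectively. The corresponding expansions are
\begin{align*}
f&=v^a(v-w_1)^b\,\rho_c(w_2)w_2^c\sum_{k,l}\binom ck\binom dl\Big(-\frac v{w_2}\Big)^k(-v)^l,\\
f&=v^{a+b}(v-w_2)^c\sum_{k,l}\binom bk\binom dl\Big(-\frac{w_1}v\Big)^k(-v)^l,\\
f&=v^{a+b+c}(1-v)^d\sum_{k,l}\binom bk\binom cl\Big(-\frac{w_1}v\Big)^k\Big(-\frac{w_2}v\Big)^l.
\end{align*}
The first gives the series with coefficients $C^{(3)}_{kl}$, by \eqref{left} with $(p,q,n,w)=(a,b,k+l,w_1)$. The second gives $C^{(2)}_{kl}$, by \eqref{left} with $(p,q,n,w)=(a+b,c,l-k,w_2)$. The third gives $C^{(1)}_{kl}$, by \eqref{poch} with $(p,q)=(a+b+c-k-l,d)$.
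\end{proof}

\begin{remark}[Points of comparable size]
If the circle $S_r$ is omitted, the same proof needs only $|w_1|,|w_2|<R<1$ and $a+b+c\notin\Z$. It gives
$$F(w_1,w_2)=\sum_{k,l}C^{(1)}_{kl}w_1^kw_2^l-\e_a\e_d\sum_l(-1)^l\binom dl\int_S^{S_R}v^{a+l}(v-w_1)^b(v-w_2)^c\,dv.$$
By Lemma \ref{basic}(b), the $l$th integral is homogeneous of degree $a+b+c+1+l$ under positive dilations of $(w_1,w_2)$. This is an expansion for the regime $|w_1|\asymp|w_2|$ considered in \cite[Remark 2.5]{LV}.
\end{remark}

\subsection{The sector $w_1\to0$ and $w_2\to1$}
\begin{proof}[Proof of Theorem \ref{th4}]
Choose $r>|w_1|$ and $t>|w_2-1|$ with $r+t<1$. Then $S_r$ encloses the branch points $0$ and $w_1$ only, and $T_t$ encloses $1$ and $w_2$ only. Since $a+b,\,c+d\notin\Z$, we may write $\int_S^T=\int_S^{S_r}+\int_{S_r}^{T_t}+\int_{T_t}^T$. On the first path $|v|\le r$, on the second $|v|\ge r$ and $|1-v|\ge t$, and on the third $|1-v|\le t$. By \eqref{flip}, the corresponding expansions of $f/\rho_c(w_2)$ are
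\begin{align*}
&v^a(v-w_1)^b\sum_{k,l}\binom cl\binom{c+d-l}k(-v)^k(w_2-1)^l,\\
&v^{a+b}(1-v)^{c+d}\sum_{k,l}\binom bk\binom cl\Big(-\frac{w_1}v\Big)^k\Big(\frac{w_2-1}{1-v}\Big)^l,\\
&(1-v)^d(w_2-v)^c\sum_{k,l}\binom bk\binom{a+b-k}l(-w_1)^k(v-1)^l.
\end{align*}
The first sum is the Taylor series of $(w_2-v)^c(1-v)^d$ in $(v,w_2-1)$. This function is analytic for $|v|+|w_2-1|<1$, so the series converges absolutely and locally uniformly there. In the same way, the third sum is the Taylor series of $v^a(v-w_1)^b$ in $(w_1,v-1)$ on the domain $|w_1|+|v-1|<1$. Thus Lemma \ref{basic}(c) applies to all three pieces.

The first gives the series with coefficients $D^{(3)}_{kl}$, by \eqref{left} with $(p,q,n,w)=(a,b,k,w_1)$. The second gives $D^{(1)}_{kl}$, by \eqref{poch} with $(p,q)=(a+b-k,c+d-l)$. The third gives $D^{(2)}_{kl}$, by \eqref{right} with $(p,q,n,w)=(d,c,l,w_2)$.
\end{proof}

\end{document}
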